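# Uniqueness of limit models without towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** VanDieren proved that limit models of cardinality $\mu$ are unique in a $\mu$-superstable abstract elementary class, provided that unions of chains of saturated models of cardinality $\mu^+$ are saturated. We prove this by a short club argument that uses neither towers nor symmetry. An appendix, not needed for this result, gives short proofs of the other two theorems of her paper.

## 1. Introduction

Throughout, $\mathcal K$ is an abstract elementary class with amalgamation and joint embedding, $\mu\ge \mathrm{LS}(\mathcal K)$, and, as in [V16], $\mathcal K$ has a model of cardinality $\mu^+$. A model is *small* if it has cardinality $\mu$. Types are Galois types, and embeddings are $\mathcal K$-embeddings. Chains are $\prec_{\mathcal K}$-increasing but need not be continuous.

- For small $M\prec M'$, write $M<_uM'$ if $M'$ is *universal* over $M$: every small extension of $M$ embeds into $M'$ over $M$.
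- For a limit ordinal $\theta<\mu^+$, a *$(\mu,\theta)$-limit model over $M_0$* is the union of a chain $\langle M_i:i<\theta\rangle$ with $M_i<_uM_{i+1}$ for all $i$.
- A *universal chain* is a chain of limit models with $M_i<_uM_{i+1}$ for all $i$.
- For small $N\prec M$, a type $p$ over $M$ *does not split* over $N$ if $h(p\restriction P)=p\restriction h(P)$ whenever $N\prec P\prec M$ and $h:P\to M$ is an embedding over $N$.
- A *saturated model* is a model of cardinality $\mu^+$ that realizes all types over its small submodels.

Consider the following hypotheses.

**(St)** There are at most $\mu$ types over each small model.

**(LC)** If $\langle M_i:i<\delta\rangle$ is a universal chain of limit length $\delta<\mu^+$ and $p$ is a type over its union, then there is $i<\delta$ such that $p$ does not split over $M_i$.

**(U$_\theta$)** The union of every chain of saturated models of length $\theta$ is saturated.

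> **Theorem 1.** Assume (St), (LC), and (U$_\theta$) for at least one limit ordinal $\theta<\mu^+$. Let $N$ be small, and let $\theta_1,\theta_2<\mu^+$ be limit ordinals. If $M_l$ is a $(\mu,\theta_l)$-limit model over $N$ for $l=1,2$, then $M_1\cong_N M_2$.

This contains the main theorem of [V16] (Theorem 1 there), which assumes (St), (LC), continuity of nonsplitting, and (U$_\theta$) for every $\theta$.

### Previous proofs

VanDieren uses the tower method of Shelah and Villaveces [SV], developed in [V06] and [GVV]. Her proof has two parts.

1. She extends towers by directed systems, and uses density, unions and restrictions of reduced towers to show that reduced towers are continuous.
2. She then invokes the argument of Grossberg, VanDieren and Villaveces [GVV]. This builds an array from reduced and relatively full towers on growing index sets.

The simplest version of the method that I know is Vasey's [Vas]. It streamlines the towers, but still needs reduced towers, full towers and symmetry. The extensions to strictly stable classes in [BV] and [BM] also use towers. Shelah's array proof for good frames [Sh, II.4.8] assumes the frame axioms, including symmetry. This account is from memory, as I could not search the literature.

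### What is new

The contribution is the proof in Section 3. We write a saturated model as the union of a short chain of models of cardinality $\mu^+$. The chain is chosen so that its trace on almost every small submodel shows that submodel to be a $(\mu,\theta)$-limit. These submodels include limit models of every length, and the theorem follows.

A tower must preserve many nonsplitting types simultaneously while its models grow. Here each large model is completed before the next is chosen, so types can be treated one at a time. Both parts of the earlier proof become unnecessary.

Comparing models of cardinality $\mu^+$ along a club is a familiar technique, used extensively in [Sh, Chapter II]. I do not know of an earlier proof of Theorem 1 along these lines. Section 2 contains only standard background, which the tower proofs also use. I include its proofs to show that no difficulty is hidden there.

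## 2. Standard background

Assume (St) and (LC) from now on.

We work in a monster model $\mathfrak C$. Every model of cardinality at most $\mu^+$ embeds into $\mathfrak C$, and every isomorphism between strong submodels of cardinality at most $\mu^+$ extends to an automorphism. (If $\mathcal K$ has a maximal model, that model has these properties by joint embedding and amalgamation. Otherwise use the usual monster.) All models are strong submodels of $\mathfrak C$, so by coherence $\subseteq$ and $\prec$ agree on them.

By amalgamation, $N\subseteq M<_uM'\subseteq M''$ implies $N<_uM''$ for small models. Hence a $(\mu,\theta)$-limit over $M$ is also one over every small $N\subseteq M$.

**Lemma 2** (Shelah; see [Sh, II.1.16]). Let $\theta<\mu^+$ be a limit ordinal.

(a) Any two $(\mu,\theta)$-limits over $N$ are isomorphic over $N$.

(b) Let $\langle M_i:i<\mu\cdot\theta\rangle$ be a chain of small models in which each $M_{i+1}$ realizes all types over $M_i$. Then its union is a $(\mu,\theta)$-limit over $M_0$. Here $\mu\cdot\theta$ is the ordinal product.

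*Proof.* (a) Let $\langle M_i\rangle$ and $\langle M'_i\rangle$ be witnessing chains. Starting with $\mathrm{id}_N$, build increasing isomorphisms $f_i$ from a submodel of $M_i$ onto a submodel of $M'_i$. For even $i$, use universality to extend $f_i$ to an embedding $M_i\to M'_{i+1}$. For odd $i$, extend $f_i^{-1}$ to an embedding $M'_i\to M_{i+1}$. Take unions at limits and at the end.

(b) It suffices to show $M_{\mu\cdot j}<_uM_{\mu\cdot(j+1)}$ for each $j<\theta$, and we may assume $j=0$. Let $P=\{b_i:i<\mu\}$ be a small extension of $M_0$. We build increasing embeddings $g_i:M_i\to\mathfrak C$, for $i<\mu$, with $g_0=\mathrm{id}$ and $b_i\in g_{i+1}(M_{i+1})$.

At a limit, extend the union of the earlier maps. Given $g_i$, extend it to $M_{i+1}$. The image contains a realization of $\mathrm{tp}(b_i/g_i(M_i))$. Compose with an automorphism over $g_i(M_i)$ that sends this realization to $b_i$.

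The inverse of $\bigcup_i g_i$ now embeds $P$ into $M_\mu$ over $M_0$. ∎

### Nonsplitting

Write $a\downarrow_NM$ if $\mathrm{tp}(a/M)$ does not split over $N$. This relation is invariant under automorphisms. It is also monotone: it implies $a\downarrow_{N'}M'$ whenever $N\subseteq N'\subseteq M'\subseteq M$.

Parts (a) and (b) below are from [V06]. That (c) follows from (LC) is an observation of Vasey, recorded in [V16].

**Lemma 3.** Let $N<_uM\subseteq M'$ be small.

(a) *Uniqueness.* Two types over $M'$ that do not split over $N$ and agree on $M$ are equal.

(b) *Extension.* If $a\downarrow_NM$, there is an automorphism $g$ over $M$ with $g(a)\downarrow_NM'$, or equivalently $a\downarrow_Ng^{-1}(M')$.

(c) *Continuity.* Suppose $M'$ is the union of a universal chain $\langle M_i:i<\delta\rangle$ of limit length $\delta<\mu^+$, with $M_0=M$. If $a\downarrow_NM_i$ for all $i$, then $a\downarrow_NM'$.

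*Proof.* Fix an automorphism $h$ over $N$ with $h(M')\subseteq M$.

(a) For two such types $p,q$, we have $h(p)=p\restriction h(M')=q\restriction h(M')=h(q)$. Thus $p=q$.

(b) Let $p=\mathrm{tp}(a/M)$ and $a'=h^{-1}(a)$. From $a\downarrow_Nh(M')$ we get $a'\downarrow_NM'$. Since $a$ realizes $p\restriction h(M)=h(p)$, the element $a'$ realizes $p$. Take $g$ over $M$ with $g(a)=a'$.

(c) By (LC), $a\downarrow_{M_i}M'$ for some $i$. By (b), some realization $a'$ of $\mathrm{tp}(a/M_{i+1})$ satisfies $a'\downarrow_NM'$, and hence $a'\downarrow_{M_i}M'$. Applying (a) to $M_i<_uM_{i+1}\subseteq M'$ gives $\mathrm{tp}(a/M')=\mathrm{tp}(a'/M')$. ∎

### Resolutions

A *resolution* of a model $S$ of cardinality $\mu^+$ is a continuous chain $\langle S^\alpha:\alpha<\mu^+\rangle$ of small models with union $S$. "Almost all $\alpha$" means all $\alpha$ in some club (closed unbounded) subset of $\mu^+$. Recall that an intersection of $\mu$ clubs is a club, and that almost all $\alpha$ are closed under any given function $\mu^+\to\mu^+$.

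**(R1)** *Given resolutions of $S\subseteq T$, we have $S^\alpha=T^\alpha\cap S$ for almost all $\alpha$. In particular, two resolutions of one model agree for almost all $\alpha$.*

Indeed, choose $\gamma(\beta)$ with $S^\beta\subseteq T^{\gamma(\beta)}$ and $T^\beta\cap S\subseteq S^{\gamma(\beta)}$. Equality holds at every limit $\alpha$ closed under $\gamma$.

**(R2)** *Every subset of $\mathfrak C$ of cardinality at most $\mu^+$ lies in a saturated model.*

Enlarge the set to have cardinality $\mu^+$. Using (St), cover it by a chain of $\mu^+$ small models in which each successor realizes all types over its predecessor.

**(R3)** *Every saturated $S$ has a resolution that is a universal chain.*

Given a small $M\subseteq S$ and $c\in S$, saturation and (St) let us build inside $S$ a chain as in Lemma 2(b), whose first term contains $M\cup\{c\}$. So $S$ contains a limit model over $M$ containing $c$. Use this at the initial and successor stages to exhaust $S$, and take unions at limits.

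## 3. Proof of Theorem 1

**Lemma 4.** Every saturated model $S$ has a saturated extension $T$ such that, for almost all $\alpha$, the model $T^\alpha$ realizes all types over $S^\alpha$.

*Proof.* By (R1), the statement does not depend on the resolutions. By (R3), we may take $\langle S^\alpha\rangle$ to be a universal chain. For $\beta<\mu^+$, let $X_\beta$ be the set of types over $S^{\beta+1}$ that do not split over $S^\beta$. By (St), $|X_\beta|\le\mu$.

We first show that each $p\in X_\beta$ has a realization $a_p$ with
$$a_p\downarrow_{S^\beta}S^\alpha\qquad\text{whenever }\beta<\alpha<\mu^+.\tag{1}$$
Let $a$ realize $p$. Build increasing embeddings $f_\alpha:S^\alpha\to\mathfrak C$, for $\beta<\alpha<\mu^+$, such that $f_{\beta+1}=\mathrm{id}$ and $a\downarrow_{S^\beta}f_\alpha(S^\alpha)$. Given $f_\alpha$, extend it arbitrarily to $S^{\alpha+1}$, and then move the image over $f_\alpha(S^\alpha)$ by Lemma 3(b). At limits, take unions and use Lemma 3(c). Both applications are valid because $S^\beta<_uS^{\beta+1}\subseteq f_\alpha(S^\alpha)$. Extend $\bigcup_\alpha f_\alpha$ to an automorphism $f$. Then $a_p=f^{-1}(a)$ realizes $p$ and satisfies (1).

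By (R2), choose a saturated $T$ containing $S$ and all the $a_p$, and fix a resolution of $T$. For each $\beta$, choose $\gamma(\beta)<\mu^+$ with $\{a_p:p\in X_\beta\}\subseteq T^{\gamma(\beta)}$. Almost all $\alpha$ are limit ordinals closed under $\gamma$.

Fix such an $\alpha$ and a type $q$ over $S^\alpha$. By (LC), there is $\beta<\alpha$ such that $q$ does not split over $S^\beta$. Then $p=q\restriction S^{\beta+1}$ belongs to $X_\beta$, so $a_p\in T^\alpha$. The types $q$ and $\mathrm{tp}(a_p/S^\alpha)$ agree on $S^{\beta+1}$, and neither splits over $S^\beta$. By Lemma 3(a), $a_p$ realizes $q$. ∎

**Proof of Theorem 1.** Build a chain $\langle S_i:i<\mu\cdot\theta\rangle$ of saturated models with $N\subseteq S_0$. Obtain $S_{i+1}$ from $S_i$ by Lemma 4, and use (R2) at zero and at limits. By (U$_\theta$), the model
$$S=\bigcup_{i<\mu\cdot\theta}S_i=\bigcup_{j<\theta}S_{\mu\cdot j}$$
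is saturated. So by (R3) it has a resolution $\langle S^\alpha\rangle$ that is a universal chain. Fix also a resolution of each $S_i$.

For each $i<\mu\cdot\theta$, the following hold for almost all $\alpha$:

- $N\subseteq S_i^\alpha$;
- $S_i^\alpha=S^\alpha\cap S_i$, by (R1);
- $S_{i+1}^\alpha$ realizes all types over $S_i^\alpha$, by Lemma 4.

There are only $\mu$ indices $i$, so one club $C$ works for all of them. For $\alpha\in C$, the sequence $\langle S_i^\alpha:i<\mu\cdot\theta\rangle$ is a chain with union $S^\alpha$. Lemma 2(b) therefore gives
$$S^\alpha\text{ is a }(\mu,\theta)\text{-limit over }N\text{ for every }\alpha\in C.\tag{2}$$

Now let $\sigma<\mu^+$ be any limit ordinal. Let $\langle\alpha_j:j<\sigma\rangle$ list the first $\sigma$ elements of $C$, and let $\alpha\in C$ be their supremum. The chain $\langle S^{\alpha_j}:j<\sigma\rangle$ shows that $S^\alpha$ is a $(\mu,\sigma)$-limit over $N$. By (2), it is also a $(\mu,\theta)$-limit over $N$.

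By Lemma 2(a), every $(\mu,\sigma)$-limit over $N$ is thus isomorphic over $N$ to every $(\mu,\theta)$-limit over $N$. Apply this with $\sigma=\theta_1$ and $\sigma=\theta_2$. ∎

## Appendix. The other two theorems of [V16]

These theorems concern towers, so towers must now appear. We still assume (St) and (LC).

*Symmetry* is the following statement. Suppose $M_0$ is a limit model over $N$, $M_0<_uM$, $a\in M\setminus M_0$ and $b\notin M$. If $a\downarrow_NM_0$ and $b\downarrow_{M_0}M$, then there is a limit model $Q$ over $M_0$ with $b\in Q$ and $a\downarrow_NQ$.

A *tower* is a chain $\langle M_i:i<\alpha\rangle$ of limit models, together with $a_i\in M_{i+1}\setminus M_i$ and $N_i<_uM_i$ such that $a_i\downarrow_{N_i}M_i$, for $i+1<\alpha$. Write $M_{<i}=\bigcup_{j<i}M_j$. An *extension* is a tower $\langle M'_i:i<\alpha\rangle$ with the same $a_i,N_i$ such that, for each $i$, either $M_i=M'_i$ or $M_i<_uM'_i$. A tower is *reduced* if every extension satisfies $M'_i\cap M_{<\alpha}=M_i$ for all $i$.

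> **Theorem 5** ([V16, Theorems 2 and 3]). Symmetry holds if and only if every reduced tower is continuous. Both statements follow from (U$_\theta$) for any one limit $\theta<\mu^+$.

The ideas here are VanDieren's. However, the forward direction no longer needs a minimal counterexample, a diagonal tower or directed systems.

Unwinding the definition, $a\downarrow_NM$ says that every embedding $P\to M$ over $N$, where $N\subseteq P\subseteq M$, extends to an automorphism fixing $a$. Applying this to an embedding $M'\to M$ over $N$ gives
$$N<_uM\subseteq M',\quad a\downarrow_NM',\quad a\notin M\quad\Longrightarrow\quad a\notin M'.$$
So the requirement that $a_i$ lie outside the $i$th model is automatic in all the constructions below.

**Extending a tower.** Given a tower, recursively choose automorphisms $f_i$ and small models $P_i$ such that:

1. $f_i$ agrees with $f_j$ on $M_j$ for $j<i$;
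2. $P_i$ is a limit model over a small model containing $f_i(M_i)$ and all earlier $P_j$;
3. $f_{i+1}(a_i)\downarrow_{f_i(N_i)}P_i$.

Start with $f_0=\mathrm{id}$. At a limit $i$, extend $\bigcup_{j<i}f_j\restriction M_j$. To define $f_{i+1}$, take any small $Q\supseteq M_i$ with $a_i\downarrow_{N_i}Q$, for example $Q=M_i$. Lemma 3(b), applied to a small model containing $f_i(Q)\cup P_i$, gives $g$ over $f_i(Q)$ such that $f_{i+1}=gf_i$ satisfies condition 3. Note that $f_{i+1}$ agrees with $f_i$ on $Q$.

Let $f$ be an automorphism extending all the maps $f_i\restriction M_i$. The models $M'_i=f^{-1}(P_i)$ form an extension of the tower. They form a universal chain, and each $M'_i$ is a limit over $M_i$, hence over $N_i$. Call such an extension *ample*.

**Symmetry implies that reduced towers are continuous.** Take any tower, a limit $\delta<\alpha$, and $b\in M_\delta$. It suffices to find an extension with $b\in M'_i$ for some $i<\delta$.

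First replace the tower by an ample extension. If now $b\in M_{<\delta}$, we are done. Otherwise, use (LC) to choose $k<\delta$ with $b\downarrow_{M_k}M_{<\delta}$. Run the construction again, putting $c=f_{k+1}(b)$ into $P_{k+1}$ and maintaining $f_i(b)=c$ for $k<i\le\delta$ as follows.

- *From $i$ to $i+1$, where $k<i<\delta$.* Symmetry, applied to $N_i,M_i,M_{i+1},a_i,b$, lets us choose $Q$ containing $b$. Then $f_{i+1}(b)=f_i(b)=c$.
- *At a limit $i$, where $k<i\le\delta$.* Let $h$ be an automorphism extending $\bigcup_{j<i}f_j\restriction M_j$. Applying $f_j$ shows that $c\downarrow_{h(M_k)}h(M_j)$ for $k<j<i$. By Lemma 3(c), $c\downarrow_{h(M_k)}h(M_{<i})$. By invariance, the same holds for $h(b)$. The elements $c=f_{k+1}(b)$ and $h(b)$ have the same type over $h(M_{k+1})$, hence over $h(M_{<i})$ by Lemma 3(a). Obtain $f_i$ by composing $h$ with an automorphism over $h(M_{<i})$ that sends $h(b)$ to $c$.

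Since $b\in M_\delta$, we get $f(b)=f_\delta(b)=c$. Thus $b\in M'_{k+1}$.

**Continuity of reduced towers implies symmetry, and so does (U$_\theta$).** In the first case put $\theta=\omega$. Let $N,M_0,M,a,b$ be as in the statement of symmetry.

Build a tower starting at $M_0$, with all $N_i=N$. Given $M_i$ for $i<\theta$, use Lemma 3(b) to choose an automorphism $h_i$ over $M_0$ such that $a_i:=h_i(a)$ satisfies $a_i\downarrow_NM_i$. Take $h_0=\mathrm{id}$. For $0<i<\theta$, let $M_i$ be a limit model containing $M_j\cup h_j(M)$ for all $j<i$. By Lemma 3(b), we may move $b$ over $M$ and assume $b\downarrow_{M_0}M_{<\theta}$. Add a last limit model $M_\theta\supseteq M_{<\theta}\cup\{b\}$, and call this tower $\mathcal T^0$.

Define towers $\mathcal T^\xi=\langle M_i^\xi:i\le\theta\rangle$ for $\xi<\mu^+$. At limits, take levelwise unions, which form a tower by Lemma 3(c). To obtain $\mathcal T^{\xi+1}$, first pass to an extension witnessing that $\mathcal T^\xi$ is not reduced, if there is one, and then take an ample extension. Each $S_i=\bigcup_\xi M_i^\xi$ is saturated, being the union of a universal chain of length $\mu^+$.

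We claim that some $M_i^\xi$ with $i<\theta$ contains a realization $b'$ of $\mathrm{tp}(b/M_{<\theta})$. Under (U$_\theta$), this holds because $\bigcup_{i<\theta}S_i$ is saturated. In the other case, (R1) gives $\xi$ with $S_i\cap M_\theta^\xi=M_i^\xi$ for all $i\le\theta$. By the choice of $\mathcal T^{\xi+1}$, the tower $\mathcal T^\xi$ is reduced. It is therefore continuous, and $b'=b$ works.

Since $b\downarrow_{M_0}M_{<\theta}$, the map $h_i\restriction M$ extends to an automorphism fixing $b$. Follow it by an automorphism over $M_{<\theta}$ sending $b$ to $b'$. The composite $g$ fixes $M_0$ and sends $(a,b)$ to $(a_i,b')$. Hence $P=g^{-1}(M_i^\xi)$ contains $M_0\cup\{b\}$, and $a\downarrow_NP$. By Lemma 3(b), there is a limit model $Q$ over $P$, hence over $M_0$, with $a\downarrow_NQ$. ∎
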